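\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\tl}{\triangleleft}
\newcommand{\tr}{\triangleright}
\newcommand{\bu}{\bullet}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Unified products of bialgebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a bialgebra and $H$ a coalgebra. Agore and Militaru proved
that the unified product $A\ltimes H$ is a bialgebra exactly when nine
compatibility conditions hold. We give a short, self-contained proof.
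Three of the conditions say that the multiplication is a coalgebra
map. The other six are the projections onto $A$ and $H$ of three
instances of the associative law, and a coalgebra map into $A\ot H$ is
determined by its projections. A one-line computation with right
multiplication operators shows that these three instances imply
associativity. The same method proves the factorization theorem and
the Schreier type classification of unified products.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be a bialgebra, $A$ a subbialgebra and $H$ a subcoalgebra
containing $1_E$. One says that $E$ \emph{factorizes} through $A$ and
$H$ if multiplication gives a bijection $A\ot H\to E$. The basic
example is a group algebra, with $A$ spanned by a subgroup and $H$ by
a set of right coset representatives. Agore and Militaru \cite{AM2}
posed and solved the following problem, whose version for groups they
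treated in \cite{AM1}.

\medskip
\noindent\textbf{Restricted extending structures problem.}
\textit{Given a Hopf algebra $A$ and a coalgebra $H$, find all Hopf
algebras that factorize through $A$ and $H$, and classify them up to
isomorphisms that stabilize $A$ and $H$.}
\medskip

Their solution rests on the \emph{unified product} $A\ltimes H$, which
includes crossed products and bicrossed products as special cases. The
central result, \cite[Theorem 2.4]{AM2}, states that $A\ltimes H$ is a
bialgebra if and only if nine conditions hold. Its proof examines the
bialgebra axioms on generators, case by case. In each nontrivial case
the conditions are extracted by applying counits, and the axiom is
then recovered from them by a separate computation in Sweedler
notation. Later, Fern\'andez Vilaboa, Gonz\'alez Rodr\'{\i}guez and
Rodr\'{\i}guez Raposo \cite{FGR} showed, in braided categories, that
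the algebra $A\ltimes H$ is a weak crossed product. They also pass
from the conditions to the axioms by computation, one identity at a
time, and then rely on the general theory of weak crossed products for
associativity.

We show that none of these recovery computations is needed. Once the
multiplication is known to be a coalgebra map, each instance of the
associative law is an equality between coalgebra maps into $A\ot H$.
Such an equality is \emph{equivalent} to its two projections, so both
implications of the theorem are obtained together.

The ingredients are known, and our contribution is the way they are
combined. The description of coalgebra maps into a tensor product is
\cite[Lemma 2.1]{ABM}. Agore, Bontea and Militaru use it there to
determine the morphisms between bicrossed products, and our last
section follows their method; see also \cite{Pa} for equivalences of
general crossed products. The reduction of associativity to three
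identities is due to Brzezi\'nski \cite{Br}. We prove it by letting
the algebra act on itself, a classical device in the spirit of van der
Waerden \cite{vdW}. The factorization argument goes back, for two Hopf
subalgebras, to Majid \cite[Theorem 7.2.3]{Ma}. None of these results
is assumed below.

Section~\ref{se:prel} contains the lemma on coalgebra maps. In
Section~\ref{se:uni} we prove the main theorem
(Theorem~\ref{th:main}) and the factorization theorem
\cite[Theorem 2.7]{AM2}. Section~\ref{se:class} proves the
classification theorem \cite[Theorem 3.4]{AM2}, so that the whole
solution of the problem is covered.

\section{Preliminaries}\label{se:prel}

We work over a field $k$ and write $\Delta(c)=c_1\ot c_2$, with the
summation omitted. A tensor product of coalgebras always carries the
tensor product coalgebra structure. Composites and tensor products of
coalgebra maps are coalgebra maps. A multiplication on a coalgebra,
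associative or not, is a coalgebra map if and only if $\Delta$ and
$\eps$ are multiplicative.

Let $C$, $X$, $Y$ be coalgebras. The projections
$\pi_X=\Id\ot\eps:X\ot Y\to X$ and $\pi_Y=\eps\ot\Id:X\ot Y\to Y$ are
coalgebra maps. The \emph{components} of a linear map
$\alpha:C\to X\ot Y$ are $\pi_X\alpha$ and $\pi_Y\alpha$. For linear
maps $p:C\to X$ and $q:C\to Y$ we put
$\langle p,q\rangle(c)=p(c_1)\ot q(c_2)$.

\begin{lemma}[cf.\ {\cite[Lemma 2.1]{ABM}}]\label{le:comp}
$(1)$ If $\alpha:C\to X\ot Y$ is a coalgebra map, then its components
$p$, $q$ are coalgebra maps and $\alpha=\langle p,q\rangle$. In
particular, two coalgebra maps $C\to X\ot Y$ with the same components
are equal.

$(2)$ Let $p:C\to X$ be a coalgebra map and $q:C\to Y$ a linear map.
Then $\langle p,q\rangle$ is a coalgebra map if and only if $q$ is a
coalgebra map and, for all $c\in C$,
\begin{equation}\label{eq:sym}
q(c_1)\ot p(c_2)=q(c_2)\ot p(c_1).
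\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha$ be a coalgebra map. Its components $p$, $q$ are
composites of coalgebra maps. On $X\ot Y$, the map
$(\pi_X\ot\pi_Y)\Delta$ is the identity and $(\pi_Y\ot\pi_X)\Delta$ is
the flip $\tau$. Hence $\Delta\alpha=(\alpha\ot\alpha)\Delta$ gives
$\alpha=\langle p,q\rangle$ and $\tau\alpha=\langle q,p\rangle$. This
proves (1), and shows that the components satisfy \eqref{eq:sym}.

In (2), put $\alpha=\langle p,q\rangle$. Since $p$ is counital,
$\pi_Y\alpha=q$. If $\alpha$ is a coalgebra map, then so is $q$; hence
$\pi_X\alpha=p$, and \eqref{eq:sym} holds by the first paragraph.
Conversely, if $q$ is a coalgebra map satisfying \eqref{eq:sym}, then
$\alpha$ is counital and
\[
\Delta\alpha(c)=p(c_1)\ot q(c_3)\ot p(c_2)\ot q(c_4)
=p(c_1)\ot q(c_2)\ot p(c_3)\ot q(c_4)=\alpha(c_1)\ot\alpha(c_2).
\qedhere
\]
\end{proof}

\section{Unified products and factorizations}\label{se:uni}

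From now on $a,b,c$ denote arbitrary elements of a bialgebra $A$, and
$g,h,l$ arbitrary elements of a coalgebra $H$. The multiplication map
of $A$ is $m_A$. We recall the construction of \cite{AM2}.

\begin{definition}
An \emph{extending datum} $(H,\tl,\tr,f)$ of $A$ consists of a
coalgebra $H$, a bilinear and possibly nonassociative product $\cdot$
on $H$ with a unit $1_H$ such that $\Delta(1_H)=1_H\ot 1_H$, and three
coalgebra maps $\tl:H\ot A\to H$, $\tr:H\ot A\to A$, $f:H\ot H\to A$
satisfying
\begin{equation}\label{eq:norm}
\begin{gathered}
h\tr 1_A=\eps(h)1_A,\qquad 1_H\tr a=a,\qquad
1_H\tl a=\eps(a)1_H,\qquad h\tl 1_A=h,\\
f(h,1_H)=f(1_H,h)=\eps(h)1_A.
\end{gathered}
\end{equation}
We write $A\ltimes H$ for the coalgebra $A\ot H$ with the
multiplication
\begin{equation}\label{eq:prod}
(a\ot h)\bu(c\ot g)=a\,(h_1\tr c_1)\,f(h_2\tl c_2,\,g_1)\ot
(h_3\tl c_3)\cdot g_2 .
\end{equation}
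If this is a bialgebra with unit $1=1_A\ot 1_H$, it is called a
\emph{unified product}, and the datum is a \emph{bialgebra extending
structure}. If it also has an antipode, the datum is a \emph{Hopf
algebra extending structure}.
\end{definition}

Applying $\eps$ to $1_H\tr 1_A=1_A$ shows that $\eps(1_H)=1$. We may
therefore regard $A$ and $H$ as subcoalgebras of $E=A\ltimes H$, by
$a=a\ot 1_H$ and $h=1_A\ot h$. The space $E$ is a left $A$-module by
$a(c\ot g)=ac\ot g$, and $H$ generates this module. Put
\[
\psi=\langle\tr,\tl\rangle:H\ot A\to E,\qquad
\sigma=\langle f,\cdot\,\rangle:H\ot H\to E,
\]
so that $\psi(h\ot c)=(h_1\tr c_1)\ot(h_2\tl c_2)$ and
$\sigma(h\ot g)=f(h_1,g_1)\ot h_2\cdot g_2$.

\begin{lemma}\label{le:rules}
For any extending datum and all $x,y\in E$,
\begin{gather}
a\bu x=ax,\qquad x\bu 1=x,\qquad (ax)\bu y=a(x\bu y),\label{eq:lin}\\
(a\ot h)\bu c=a\,\psi(h\ot c),\qquad
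(a\ot h)\bu g=a\,\sigma(h\ot g),\label{eq:cross}\\
x\bu(c\ot g)=(x\bu c)\bu g.\label{eq:split}
\end{gather}
In particular, $1$ is a unit for $\bu$.
\end{lemma}

\begin{proof}
The last formula of \eqref{eq:lin} is visible in \eqref{eq:prod}. The
other two, and \eqref{eq:cross}, follow from \eqref{eq:norm} on
setting $h$, $c$ or $g$ equal to the unit in \eqref{eq:prod}. Finally,
computing $((a\ot h)\bu c)\bu g$ by \eqref{eq:cross} gives the right
side of \eqref{eq:prod}, because $\tl$ is comultiplicative.
\end{proof}

We can now state the main theorem, with the conditions labelled as in
the original.

\begin{theorem}[{\cite[Theorem 2.4]{AM2}}]\label{th:main}
Let $(H,\tl,\tr,f)$ be an extending datum of a bialgebra $A$. Then
$A\ltimes H$ is a unified product if and only if the following hold
for all $a,b\in A$ and $g,h,l\in H$:
\begin{enumerate}
\item[(2a)] $\Delta_H$ and $\eps_H$ are algebra maps;
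\item[(2b)] $(H,\tl)$ is a right $A$-module;
\item[(2c)] $(g\cdot h)\cdot l=[g\tl f(h_1,l_1)]\cdot(h_2\cdot l_2)$;
\item[(2d)] $g\tr(ab)=(g_1\tr a_1)[(g_2\tl a_2)\tr b]$;
\item[(2e)] $(g\cdot h)\tl a=[g\tl(h_1\tr a_1)]\cdot(h_2\tl a_2)$;
\item[(2f)] $[g_1\tr(h_1\tr a_1)]\,
f\bigl(g_2\tl(h_2\tr a_2),\,h_3\tl a_3\bigr)
=f(g_1,h_1)[(g_2\cdot h_2)\tr a]$;
\item[(2g)] $[g_1\tr f(h_1,l_1)]\,
f\bigl(g_2\tl f(h_2,l_2),\,h_3\cdot l_3\bigr)
=f(g_1,h_1)f(g_2\cdot h_2,\,l)$;
\item[(2h)] $(g_1\tl a_1)\ot(g_2\tr a_2)=(g_2\tl a_2)\ot(g_1\tr a_1)$;
\item[(2i)] $g_1\cdot h_1\ot f(g_2,h_2)=g_2\cdot h_2\ot f(g_1,h_1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
As $1$ is a group-like unit, $E$ is a bialgebra if and only if $\bu$
is an associative coalgebra map. The theorem therefore follows from
the three steps below.

\medskip
\noindent\emph{Step 1. The product $\bu$ is a coalgebra map if and
only if \textup{(2a)}, \textup{(2h)} and \textup{(2i)} hold.}

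By \eqref{eq:cross}, $\psi$ and $\sigma$ are the restrictions of $\bu$
to the subcoalgebras $H\ot A$ and $H\ot H$ of $E\ot E$. By
\eqref{eq:cross} and \eqref{eq:split}, $\bu$ is a composite of tensor
products of $\psi$, $\sigma$, $m_A$ and identity maps. So $\bu$ is a
coalgebra map if and only if $\psi$ and $\sigma$ are. By
Lemma~\ref{le:comp}(2), this means (2h) for $\psi$, and (2a) together
with (2i) for $\sigma$.

\medskip
\noindent\emph{Step 2. The product $\bu$ is associative if and only
if}
\begin{equation}\label{eq:three}
(g\bu a)\bu b=g\bu(ab),\qquad
(g\bu h)\bu a=g\bu(h\bu a),\qquad
(g\bu h)\bu l=g\bu(h\bu l).
\end{equation}

Necessity is clear. Assume \eqref{eq:three}. Write operators on the
right and put $xR_y=x\bu y$. Let $\cA$, $\cH$, $\cE$ be the spaces of
operators $R_y$ with $y$ in $A$, $H$, $E$ respectively. With products
of spaces understood as linear spans, \eqref{eq:split} gives
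$\cE=\cA\cH$. Each $R_y$ is left $A$-linear by \eqref{eq:lin}, and
$A$-linear maps that agree on $H$ are equal. So \eqref{eq:three} says
that $R_aR_b=R_{ab}$, $R_hR_a=R_{h\bu a}$ and $R_hR_l=R_{h\bu l}$.
Thus $\cA\cA\subseteq\cA$, while $\cH\cA$ and $\cH\cH$ lie in
$\cA\cH$. Consequently
\[
\cE\cE=\cA(\cH\cA)\cH\subseteq\cA\cA(\cH\cH)\subseteq\cA\cA\cA\cH
\subseteq\cA\cH=\cE .
\]
Given $y,z\in E$, we therefore have $R_yR_z=R_w$ for some $w\in E$.
Evaluating at $1$ gives $w=y\bu z$, and $R_yR_z=R_{y\bu z}$ is the
associative law.

\medskip
\noindent\emph{Step 3. If $\bu$ is a coalgebra map, then
\eqref{eq:three} is equivalent to \textup{(2b)--(2g)}.}

Both sides of each identity in \eqref{eq:three} are now coalgebra maps
into $A\ot H$, defined on $H\ot A\ot A$, $H\ot H\ot A$ and
$H\ot H\ot H$ respectively. By Lemma~\ref{le:comp}(1), they are equal
if and only if their components are. Since $\eps_H$ is multiplicative
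by Step 1, formula \eqref{eq:prod} gives
\begin{equation}\label{eq:proj}
\begin{aligned}
\pi_H\bigl((a\ot h)\bu(c\ot g)\bigr)&=\eps(a)\,(h\tl c)\cdot g,\\
\pi_A\bigl((a\ot h)\bu(c\ot g)\bigr)&=a\,(h_1\tr c_1)\,f(h_2\tl c_2,\,g).
\end{aligned}
\end{equation}
Replace each inner product in \eqref{eq:three} by its value from
\eqref{eq:cross}. Then \eqref{eq:proj} and \eqref{eq:norm} give the
components directly:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 & \pi_H & \pi_A\\ \hline
(g\bu a)\bu b & (g\tl a)\tl b & (g_1\tr a_1)[(g_2\tl a_2)\tr b]\\
g\bu(ab) & g\tl(ab) & g\tr(ab)\\ \hline
(g\bu h)\bu a & (g\cdot h)\tl a & f(g_1,h_1)[(g_2\cdot h_2)\tr a]\\
g\bu(h\bu a) & [g\tl(h_1\tr a_1)]\cdot(h_2\tl a_2) &
[g_1\tr(h_1\tr a_1)]\,f\bigl(g_2\tl(h_2\tr a_2),\,h_3\tl a_3\bigr)\\
\hline
(g\bu h)\bu l & (g\cdot h)\cdot l & f(g_1,h_1)f(g_2\cdot h_2,\,l)\\
g\bu(h\bu l) & [g\tl f(h_1,l_1)]\cdot(h_2\cdot l_2) &
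[g_1\tr f(h_1,l_1)]\,f\bigl(g_2\tl f(h_2,l_2),\,h_3\cdot l_3\bigr)
\end{array}
\]
The fourth and sixth entries of the last column use that $\tr$ and $f$
are comultiplicative. Equality of the first two rows is (2b) and (2d),
equality of the next two is (2e) and (2f), and equality of the last
two is (2c) and (2g).
\end{proof}

\begin{remark}
In \cite{AM2} associativity is tested only on triples of algebra
generators. For a general algebra this test is not sufficient. The
algebra with basis $1,x,y$ and products $xx=yy=y$, $xy=yx=0$ is
generated by $x$ and satisfies $(xx)x=x(xx)$, but $(xx)y\neq x(xy)$.
Step 2 shows that the test is valid for $A\ltimes H$.
\end{remark}

Since $a\bu h=a\ot h$, every unified product factorizes through $A$
and $H$. The converse is a further consequence of
Lemma~\ref{le:comp}.

\begin{theorem}[{\cite[Theorem 2.7]{AM2}}]\label{th:fact}
Let $E$ be a bialgebra that factorizes through a subbialgebra $A$ and
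a subcoalgebra $H$ containing $1_E$. Then there is a bialgebra
extending structure $(H,\tl,\tr,f)$ of $A$ such that
$A\ltimes H\to E$, $a\ot h\mapsto ah$, is an isomorphism of
bialgebras. If $E$ is a Hopf algebra, so is $A\ltimes H$.
\end{theorem}

\begin{proof}
The multiplication $A\ot H\to E$ is a bijective coalgebra map. We use
it to identify $E$ with $A\ot H$, and we put $1_H=1_E$. Let
$(\tr,\tl)$ be the components of the coalgebra map $h\ot c\mapsto hc$,
and $(f,\cdot)$ those of $h\ot g\mapsto hg$. Applying $\pi_A$ and
$\pi_H$ to $1c=c$ and $h1=1h=h$ gives \eqref{eq:norm} and shows that
$1_H$ is a unit for $\cdot$. So we have an extending datum.

By Lemma~\ref{le:comp}(1), $hc=\psi(h\ot c)$ and $hg=\sigma(h\ot g)$.
Multiplying on the left by elements of $A$ and using \eqref{eq:cross},
we get $xc=x\bu c$ and $xg=x\bu g$ for all $x\in E$. Hence
$x(cg)=(xc)g=x\bu(c\ot g)$ by \eqref{eq:split}. Thus $\bu$ is the
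multiplication of $E$, and both assertions follow.
\end{proof}

\section{Classifying unified products}\label{se:class}

In this section $A$ is a Hopf algebra with antipode $S$, and the
coalgebra $H$ and its group-like element $1_H$ are fixed. Let
$(H,\tl,\tr,f)$ and $(H,\tl',\tr',f')$ be bialgebra extending
structures of $A$, with products $\cdot$ and $\cdot'$ on $H$. Their
unified products $A\ltimes H$ and $A\ltimes'H$ have multiplications
$\bu$ and $\bu'$. Both are right $H$-comodules by
$a\ot h\mapsto a\ot h_1\ot h_2$.

\begin{definition}[{\cite{AM2}}]
A \emph{coalgebra lazy $1$-cocycle} is a coalgebra map $u:H\to A$ with
$u(1_H)=1_A$ and $h_1\ot u(h_2)=h_2\ot u(h_1)$ for all $h\in H$.
\end{definition}

\begin{lemma}\label{le:shape}
The unital, left $A$-linear, right $H$-colinear coalgebra maps
$A\ot H\to A\ot H$ are exactly the maps
\[
\varphi_u(a\ot h)=a\,u(h_1)\ot h_2,
\]
where $u$ is a coalgebra lazy $1$-cocycle. Each $\varphi_u$ is
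bijective and determines $u$.
\end{lemma}

\begin{proof}
Let $\varphi$ be such a map. Applying $\eps_{A\ot H}\ot\Id$ to the
colinearity condition gives $\pi_H\varphi=\pi_H$. So $\varphi|_H$ has
components $u=\pi_A\varphi|_H$ and $\Id$. By Lemma~\ref{le:comp},
$\varphi|_H=\langle u,\Id\rangle$ and $u$ is a coalgebra lazy
$1$-cocycle. By $A$-linearity, $\varphi=\varphi_u$. Conversely,
$\varphi_u=(m_A\ot\Id)(\Id\ot\langle u,\Id\rangle)$ is a coalgebra map
by Lemma~\ref{le:comp}(2), and it is plainly unital, $A$-linear and
$H$-colinear. Its inverse is $a\ot h\mapsto a\,S(u(h_1))\ot h_2$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.4]{AM2}}]\label{th:class}
There is a left $A$-linear, right $H$-colinear bialgebra map
$\varphi:A\ltimes'H\to A\ltimes H$ if and only if $\tl'=\tl$ and some
coalgebra lazy $1$-cocycle $u$ satisfies
\begin{align}
h\tr'c&=u(h_1)\,(h_2\tr c_1)\,S\bigl(u(h_3\tl c_2)\bigr),\label{eq:c1}\\
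f'(h,g)&=u(h_1)\,\bigl(h_2\tr u(g_1)\bigr)\,
f\bigl(h_3\tl u(g_2),\,g_3\bigr)\,
S\bigl(u(h_4\cdot'g_4)\bigr),\label{eq:c2}\\
h\cdot'g&=\bigl(h\tl u(g_1)\bigr)\cdot g_2\label{eq:c3}
\end{align}
for all $c\in A$ and $g,h\in H$. The maps $\varphi$ are then the
$\varphi_u$ for such $u$, and they are isomorphisms. If both unified
products have antipodes, they are isomorphisms of Hopf algebras.
\end{theorem}

\begin{proof}
Bialgebra maps between Hopf algebras preserve antipodes. So by
Lemma~\ref{le:shape} we only have to decide when $\varphi=\varphi_u$
is multiplicative. Since $\varphi(c)=c$, it is necessary that
\begin{equation}\label{eq:two}
\varphi(h\bu'c)=\varphi(h)\bu c,\qquad
\varphi(h\bu'g)=\varphi(h)\bu\varphi(g).
\end{equation}
This is also sufficient. By $A$-linearity, \eqref{eq:two} remains true
with any $x\in A\ot H$ in place of $h$, and then
\[
\varphi\bigl(x\bu'(c\ot g)\bigr)=\varphi\bigl((x\bu'c)\bu'g\bigr)
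=\varphi(x)\bu c\bu\varphi(g)=\varphi(x)\bu\varphi(c\ot g).
\]
The four expressions in \eqref{eq:two} are coalgebra maps into
$A\ot H$, so by Lemma~\ref{le:comp}(1) we may compare components. From
$\pi_H\varphi=\pi_H$, $\pi_A\varphi(a\ot h)=a\,u(h)$ and
\eqref{eq:proj} we obtain
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 & \pi_H & \pi_A\\ \hline
\varphi(h\bu'c) & h\tl'c & (h_1\tr'c_1)\,u(h_2\tl'c_2)\\
\varphi(h)\bu c & h\tl c & u(h_1)\,(h_2\tr c)\\ \hline
\varphi(h\bu'g) & h\cdot'g & f'(h_1,g_1)\,u(h_2\cdot'g_2)\\
\varphi(h)\bu\varphi(g) & \bigl(h\tl u(g_1)\bigr)\cdot g_2 &
u(h_1)\,\bigl(h_2\tr u(g_1)\bigr)\,f\bigl(h_3\tl u(g_2),\,g_3\bigr)
\end{array}
\]
The $\pi_H$ column gives $\tl'=\tl$ and \eqref{eq:c3}. Every coalgebra
map $v$ into $A$ has convolution inverse $Sv$, and this applies to
$h\ot c\mapsto u(h\tl'c)$ and $h\ot g\mapsto u(h\cdot'g)$. Convolving
on the right with these inverses, and using $\tl'=\tl$, we see that
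the two equalities in the $\pi_A$ column are equivalent to
\eqref{eq:c1} and \eqref{eq:c2}.
\end{proof}

Now fix $\tl$ as well, and consider the triples $(\cdot,\tr,f)$ that
complete it to a Hopf algebra extending structure of $A$. As in
\cite{AM2}, call two triples \emph{cohomologous} if they are related
by \eqref{eq:c1}--\eqref{eq:c3} for some coalgebra lazy $1$-cocycle.

\begin{corollary}[Schreier type classification, \cite{AM2}]
Being cohomologous is an equivalence relation. Its set of classes
$H^2_{l,c}(H,A,\tl)$ is in bijection with the set of Hopf algebras
$A\ltimes H$ with right action $\tl$, taken up to left $A$-linear,
right $H$-colinear Hopf algebra isomorphism.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:class}, two triples are cohomologous exactly when
such an isomorphism exists between their unified products. These
isomorphisms include the identities and are closed under composition
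and inversion.
\end{proof}

\end{document}
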